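# Shift-like operators and Lipschitz curves: a short proof of the D'Aniello–Darji–Maiuriello theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Aniello, Darji and Maiuriello proved that a dissipative composition operator of bounded distortion on $L^p$ shares eight dynamical properties with an associated weighted shift. Their proof relies on separate characterization theorems for most of these properties. We give a short, self-contained proof that uses no such theorem. The main tool is that any sequence in a Banach space lies on a 1-Lipschitz curve. Applied coordinatewise, a dense curve makes the composition operator a nonlinear quasi-factor of the scalar shift. This transfers hypercyclicity, mixing, chaos and frequent hypercyclicity at once. Curves through the coordinates of a pseudo-orbit transfer shadowing.

## 1. The theorem

Let $\mathbb K=\mathbb R$ or $\mathbb C$ and $1\le p<\infty$. Let $(X,\mathcal B,\mu)$ be a $\sigma$-finite measure space. Let $f:X\to X$ be a bimeasurable bijection such that, for some $c\ge1$,

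$$c^{-1}\mu(B)\le\mu(f(B))\le c\,\mu(B)\qquad(B\in\mathcal B).\tag{$*$}$$

Then $T_f\varphi=\varphi\circ f$ is a bounded invertible operator on $L^p(X)$.

We assume that the system is *dissipative of bounded distortion*. That is, $X$ is the disjoint union of the sets $f^k(W)$, $k\in\mathbb Z$, where $0<\mu(W)<\infty$, and there is $K>0$ such that

$$\frac1K\,\frac{\mu(f^k(W))}{\mu(W)}\le\frac{\mu(f^k(B))}{\mu(B)}\le K\,\frac{\mu(f^k(W))}{\mu(W)}\tag{$\Diamond$}$$

for all $k\in\mathbb Z$ and all measurable $B\subseteq W$ with $\mu(B)>0$. Put

$$m_k=\mu(f^k(W)),\qquad w_k=(m_{k-1}/m_k)^{1/p}.$$

The associated weighted shift on $\ell^p(\mathbb Z)$ is $(B_wx)(k)=w_{k+1}x(k+1)$.

We use the definitions of [1]. For a bounded invertible operator $A$ on a Banach space, the eight properties are as follows.

1. *Li–Yorke chaos:* some $x$ satisfies $\liminf_{n\to\infty}\|A^nx\|=0$ and $\limsup_{n\to\infty}\|A^nx\|=\infty$.
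2. *Hypercyclicity:* some orbit $\{A^nx:n\in\mathbb N\}$ is dense.
3. *Mixing:* for all nonempty open $U,V$, we have $A^n(U)\cap V\ne\emptyset$ for all large $n$.
4. *Chaos:* $A$ is hypercyclic and its periodic points are dense.
5. *Frequent hypercyclicity:* there is $x$ such that $\{n\in\mathbb N:A^nx\in U\}$ has positive lower density for every nonempty open $U$.
6. *Expansivity:* for every unit vector $x$ there is $n\in\mathbb Z$ with $\|A^nx\|\ge2$.
7. *Uniform expansivity:* there is $n\in\mathbb N$ with $\max(\|A^nx\|,\|A^{-n}x\|)\ge2$ for every unit vector $x$.
8. *Shadowing:* there is $C>0$ such that, for every bounded sequence $(z_n)_{n\in\mathbb Z}$, the equations $y_{n+1}=Ay_n+z_n$ ($n\in\mathbb Z$) have a solution with $\sup_n\|y_n\|\le C\sup_n\|z_n\|$.

**Theorem M** (D'Aniello, Darji and Maiuriello [1]). *The operator $T_f$ has any given one of the properties (1)–(8) if and only if $B_w$ has it. For (2), (4) and (5), the space $L^p(X)$ is assumed separable.*

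Separability is a standing convention in the definitions of [1]. It is necessary for (2), (4) and (5), which require a dense orbit. We do not assume it for the other five properties.

## 2. Previous work and what is new

The proof in [1] uses a linear factor map from $T_f$ onto $B_w$, which gives one direction for most of the properties. The main inputs for the rest of that proof are listed below, together with their replacements here.

| Properties | Input in [1] | Input here |
|---|---|---|
| (1) | A characterization by Bernardes, Darji and Pires [2], and distortion estimates | Coordinatewise norms |
| (6), (7) | Two separate arguments with distortion estimates | Coordinatewise norms |
| (2), (3) | Characterizations by Bayart, Darji and Pires [3] | One dense curve |
| (4), (5) | Characterizations by Darji and Pires [4], based on the difference-set method of Bayart and Ruzsa [5] | The same curve |
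| (8) | Characterizations for composition operators [6] and for weighted shifts [7] | One curve per coordinate |

Later work provides tools that can shorten parts of the original argument.

- Carvalho, Darji and Varandas [8] represent a dissipative composition operator as a shift on a space of $L^p(W)$-valued sequences.
- Menet and Papathanasiou [9] characterize hypercyclicity, mixing and chaos for shifts with operator weights. They also give a necessary condition of Bayart–Ruzsa type for frequent hypercyclicity.
- Dragičević and Pituk [10] prove that an invertible operator on a complex Banach space has shadowing exactly when its surjective spectrum misses the unit circle. Building on this, Bernardes and Bonilla [11] give simpler proofs of the known characterizations of shadowing for weighted shifts.

Theorem M has also been extended to weighted composition operators [12], by reduction to [1], and to specification properties [13]. Every route to Theorem M that I know of first characterizes properties such as frequent hypercyclicity and shadowing, and then compares the characterizations.

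**What is new** is a proof that transfers all eight properties directly from their definitions. For a Banach space $E$ over $\mathbb K$, let

$$\ell^p(m;E)=\Big\{x:\mathbb Z\to E\ :\ \|x\|^p=\sum_{k\in\mathbb Z}m_k\|x(k)\|^p<\infty\Big\},\qquad (S_Ex)(k)=x(k+1).$$

Here $(m_k)$ may be any positive sequence whose ratios $m_{k+1}/m_k$ are bounded above and bounded away from zero. Then $S_E$ is bounded and invertible.

**Theorem A.** *Let $E\neq\{0\}$ be a Banach space.*

- **(a)** *The operators $S_E$ and $S_{\mathbb K}$ have the same set of orbit-norm sequences $(\|S^nx\|)_{n\in\mathbb Z}$.*
- **(b)** *If $E$ is separable, there are 1-Lipschitz maps with dense range, in both directions between $\ell^p(m;E)$ and $\ell^p(m;\mathbb K)$, that commute with the shifts.*
- **(c)** *$S_E$ has shadowing with constant $C$ if and only if $S_{\mathbb K}$ does.*

*Moreover, $S_E$ has any given one of the properties (1)–(8) if and only if $S_{\mathbb K}$ has it, where $E$ is assumed separable for (2), (4) and (5).*

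Theorem M follows by a change of variables, which is the one used in [8]. The two linear maps in Section 3 are the factor map and its selector from [1, 6]. The principle that chaotic properties pass to quasi-factors is standard [14], and we include its proof. To my knowledge, the use of Lipschitz curves in (b) and (c) is new. No result from the references is needed below.

## 3. Proof of Theorem A

We begin by parametrizing a polygonal path by arc length.

**Lemma.** *Let $a_n\in E$ and $t_n\in\mathbb R$ satisfy $t_{n+1}-t_n=\|a_{n+1}-a_n\|$ for all $n\in\mathbb Z$. Then there is a 1-Lipschitz map $\gamma:\mathbb R\to E$ with $\gamma(t_n)=a_n$ for all $n$.*

*Proof.* The intervals $[t_n,t_{n+1})$ are disjoint. Let $v:\mathbb R\to E$ equal the unit vector $(a_{n+1}-a_n)/(t_{n+1}-t_n)$ on each nonempty one, and $0$ elsewhere. Put

$$\gamma(t)=a_0+\int_{t_0}^tv(s)\,ds.$$

Then $\gamma$ is 1-Lipschitz, $\gamma(t_0)=a_0$, and $\gamma(t_{n+1})-\gamma(t_n)=a_{n+1}-a_n$ for all $n$. ∎

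We write $S$ for the shift when the space is clear. Let $g:E\to F$ be a 1-Lipschitz map between Banach spaces with $g(0)=0$. It need not be linear. Applying it to each coordinate gives a 1-Lipschitz map

$$\widehat g:\ell^p(m;E)\to\ell^p(m;F),\qquad \widehat g(x)=g\circ x,$$

and $\widehat g\circ S^n=S^n\circ\widehat g$ for every $n\in\mathbb Z$.

When $g$ is the norm of $E$, we write $|x|$ for $\widehat g(x)$, so that $|x|(k)=\|x(k)\|$. We also fix a unit vector $e\in E$ and a norm-one functional $\lambda:E\to\mathbb K$ with $\lambda(e)=1$. Define $\iota:\mathbb K\to E$ by $\iota(t)=te$. The maps $\widehat\iota$ and $\widehat\lambda$ are linear, and $\widehat\lambda\,\widehat\iota$ is the identity.

### Step 1. Li–Yorke chaos, expansivity and uniform expansivity

For $x\in\ell^p(m;E)$, $u\in\ell^p(m;\mathbb K)$ and $n\in\mathbb Z$,

$$\big\|S^n|x|\big\|=\|S^nx\|,\qquad \|S^n\widehat\iota(u)\|=\|S^nu\|.$$

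This proves (a). Properties (1), (6) and (7) depend only on the set of orbit-norm sequences, so $S_E$ and $S_{\mathbb K}$ share them.

### Step 2. Hypercyclicity, mixing, chaos and frequent hypercyclicity

Suppose $\Phi\circ A=A'\circ\Phi$, where $\Phi$ is continuous with dense range but not necessarily linear. Then each of (2)–(5) passes from $A$ to $A'$. Indeed, if $U$ is nonempty and open, so is $\Phi^{-1}(U)$, and

$$A^nx\in\Phi^{-1}(U)\iff (A')^n\Phi(x)\in U.$$

Thus $\Phi$ sends hypercyclic vectors to hypercyclic vectors, and frequently hypercyclic vectors to frequently hypercyclic vectors. It sends a dense set of periodic points to a dense set of periodic points. Finally, if $A^n(\Phi^{-1}(U))$ meets $\Phi^{-1}(V)$, then $(A')^n(U)$ meets $V$, which gives mixing.

The map $\widehat\lambda$ is onto, so (2)–(5) pass from $S_E$ to $S_{\mathbb K}$.

For the converse, let $E$ be separable and choose a dense sequence $(a_n)_{n\in\mathbb Z}$ in $E$ with $a_0=0$. The Lemma, with $t_0=0$, gives a 1-Lipschitz curve $\gamma$ through all the $a_n$ with $\gamma(0)=0$. Put $g(t)=\gamma(\operatorname{Re}t)$ for $t\in\mathbb K$. The range of

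$$\widehat g:\ell^p(m;\mathbb K)\to\ell^p(m;E)$$

contains every finitely supported sequence with entries among the $a_n$, so it is dense. This proves (b), and (2)–(5) pass from $S_{\mathbb K}$ to $S_E$.

For mixing, separability is not needed. Given nonempty open sets $U,V\subseteq\ell^p(m;E)$, pick a finitely supported vector in each, and let the $a_n$ list their entries, with $a_0=0$. Then $\widehat g^{-1}(U)$ and $\widehat g^{-1}(V)$ are nonempty and open, which is all that the argument for mixing used.

### Step 3. Shadowing

Suppose $S_E$ has shadowing with constant $C$. Given a bounded sequence $(z_n)$ in $\ell^p(m;\mathbb K)$, solve the equations in (8) for $(\widehat\iota z_n)$ and apply $\widehat\lambda$ to the solution. This shows that $S_{\mathbb K}$ has shadowing with constant $C$.

Conversely, suppose $S_{\mathbb K}$ has shadowing with constant $C$. Let $(z_n)$ be a sequence in $\ell^p(m;E)$ with $\delta=\sup_n\|z_n\|<\infty$. There are $u_n\in\ell^p(m;\mathbb K)$ with

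$$u_{n+1}=Su_n+|z_n|,\qquad\|u_n\|\le C\delta\qquad(n\in\mathbb Z).$$

Taking real parts, we may assume that the $u_n$ are real-valued. Put $t_n=S^{-n}u_n$. Define $a_n\in\ell^p(m;E)$ by $a_0=0$ and $a_{n+1}-a_n=S^{-n-1}z_n$ for $n\in\mathbb Z$. Then

$$t_{n+1}-t_n=S^{-n-1}|z_n|=|a_{n+1}-a_n|.$$

For each coordinate $k$, the Lemma therefore gives a 1-Lipschitz curve $\gamma_k:\mathbb R\to E$ with $\gamma_k(t_n(k))=a_n(k)$ for all $n$. Put $b(k)=\gamma_k(0)$. Then

$$\|a_n(k)-b(k)\|\le|t_n(k)|\qquad(n,k\in\mathbb Z).$$

The case $n=0$ shows that $b\in\ell^p(m;E)$. The vectors $y_n=S^n(a_n-b)$ satisfy

$$y_{n+1}=Sy_n+z_n,\qquad \|y_n\|\le\|S^nt_n\|=\|u_n\|\le C\delta.$$

This proves (c) and completes the proof of Theorem A. ∎

## 4. Proof of Theorem M

By $(*)$, we have $c^{-1}\le m_{k+1}/m_k\le c$, so Theorem A applies to $m_k=\mu(f^k(W))$. Let $P=\mu|_W/\mu(W)$ and $E=L^p(W,P)$. This space is nonzero, and it is separable if $L^p(X)$ is.

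**$B_w$ is similar to $S_{\mathbb K}$.** The formula $(Du)(k)=m_k^{1/p}u(k)$ defines an isometry of $\ell^p(m;\mathbb K)$ onto $\ell^p(\mathbb Z)$. Since $w_{k+1}m_{k+1}^{1/p}=m_k^{1/p}$, we have $B_wD=DS_{\mathbb K}$.

**$T_f$ is similar to $S_E$.** Define measures on $W$ by $\mu_k(B)=\mu(f^k(B))$. Condition $(\Diamond)$, together with $(*)$ for null sets, says that

$$K^{-1}m_kP\le\mu_k\le Km_kP.$$

For measurable $\varphi$ on $X$, put $(J\varphi)(k)=(\varphi\circ f^k)|_W$. Since

$$\int_X|\varphi|^p\,d\mu=\sum_{k\in\mathbb Z}\int_W|\varphi\circ f^k|^p\,d\mu_k,$$

we obtain $K^{-1}\|J\varphi\|^p\le\|\varphi\|^p\le K\|J\varphi\|^p$. Every $x\in\ell^p(m;E)$ equals $J\varphi$, where $\varphi=x(k)\circ f^{-k}$ on $f^k(W)$. Hence $J:L^p(X)\to\ell^p(m;E)$ is an isomorphism. By its definition, $JT_f=S_EJ$.

**The eight properties are invariant under similarity.** Let $A'=RAR^{-1}$. Invariance of (1)–(5) and (8) is immediate from the definitions. For (6) and (7), note that

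$$\frac{\|(A')^nRx\|}{\|Rx\|}\ge\frac1{\|R\|\,\|R^{-1}\|}\cdot\frac{\|A^nx\|}{\|x\|}\qquad(x\ne0).$$

It therefore suffices to check the standard fact that the constant $2$ in (6) and (7) can be raised to $2^j$ for any $j\ge1$.

For (6), apply the definition $j$ times along the orbit. For (7), take $n$ from the definition, fix a unit vector $x$, and put $r_i=\|A^{in}x\|>0$. Then $\max(r_{i-1},r_{i+1})\ge2r_i$ for all $i\in\mathbb Z$. If $r_1\ge2r_0$, induction gives $r_{i+1}\ge2r_i$ for all $i\ge0$. The case $r_{-1}\ge2r_0$ is symmetric. Thus $\max(r_j,r_{-j})\ge2^j$.

Theorem M now follows from Theorem A. ∎

## 5. Two remarks

**Other properties.** The proof transfers every similarity-invariant property that depends only on the set of orbit-norm sequences. An example is the existence of a distributionally irregular vector. In the separable case, it also transfers every property preserved by continuous intertwining maps with dense range. Examples are weak mixing and upper frequent hypercyclicity.

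**Other norms.** Section 3 uses only two features of the $\ell^p$-norm: it is a monotone function of $|x|$, and finitely supported sequences are dense. Theorem A therefore holds, with the same proof, for the weighted $c_0$-sum

$$\{x:\mathbb Z\to E:\ m_k\|x(k)\|\to0\text{ as }|k|\to\infty\},\qquad\|x\|=\sup_km_k\|x(k)\|.$$

On $c_0$, frequently hypercyclic shifts need not be chaotic [5]. The argument of [1], which goes through the equivalence of these two properties, is therefore unavailable in that setting.
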